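\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lie}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\EXPSPACE}{\ensuremath{\mathsf{EXPSPACE}}}
\newcommand{\Fbin}{\ensuremath{\mathrm{Formal}_{\mathrm{bin}}}}
\newcommand{\Fun}{\ensuremath{\mathrm{Formal}_{\mathrm{un}}}}
\newcommand{\Fset}{\ensuremath{\mathrm{Formal}_{\mathrm{sset}}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Formality and its Computational Complexity}
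\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A differential graded algebra is formal if it is quasi-isomorphic to its cohomology. We determine the complexity of deciding this property over $\QQ$ in the simply connected case. The problem is \EXPSPACE-complete for finite-dimensional commutative dg algebras. It is \PSPACE-complete if the degrees are written in unary, and also for finite simplicial sets. The lower bounds hold already for inputs of bounded total Betti number. It follows, with no unproved hypothesis, that every algorithm for formality of dg algebras needs exponential space.
\end{abstract}

\section{Introduction}
A dg algebra is \emph{formal} if it is connected to its cohomology by quasi-isomorphisms, and a simply connected space is formal if its algebra of rational cochains is. The rational homotopy type of such a space is determined by its cohomology ring. Since compact K\"ahler manifolds are formal \cite{DGMS}, non-formality is a standard obstruction in geometry. In this paper, we determine how hard it is to decide whether a finite, simply connected object is formal.
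\medskip

The classical procedure, due to Sullivan \cite{Sullivan} and to Halperin and Stasheff \cite{HS}, builds a model and removes the obstructions to formality one after another. It stops after finitely many steps, but the vector spaces involved grow exponentially with the degree. We show that this cost belongs to the problem and not to the procedure.
\begin{itemize}
\item For finite-dimensional simply connected commutative dg algebras, formality is \EXPSPACE-complete. With degrees written in unary, and for finite $1$-reduced simplicial sets, it is \PSPACE-complete. For algebras, both statements remain true for models of closed manifolds (Theorem~\ref{THMMain}).
\item Some formal algebras of size $\ell$ are not connected to their cohomology by any zigzag of size $2^{\ell^c}$ or less, where $c>0$ is a constant (Theorem~\ref{THMUnconditional}).
\item For algebras of size $\ell$ and top degree $N$, formality can be decided in time $\ell^{O(N)}$. The exponent is optimal under the exponential time hypothesis (Theorems~\ref{THMUpper} and~\ref{THMETH}).
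\end{itemize}

Both kinds of bound rest on the description of the minimal model as a sum over trees, given by the homological perturbation lemma. For the upper bounds, this description gives each coefficient of the minimal model in little space, and formality is a single linear equation in these coefficients. For the lower bounds, we use it in reverse. We design an algebra whose acyclic part stores a circuit of Lie brackets. Eliminating this part evaluates the circuit, and leaves one higher operation, of arity up to exponential in the dimension of the algebra. This operation can be removed exactly when a Turing machine accepts its input.
\medskip

Hardness results in rational homotopy theory begin with Anick \cite{Anick}, and continue with Lechuga and Murillo \cite{LM} and Amann \cite{Amann}. They concern other invariants, and we know of no earlier lower bound for formality. Section~\ref{SECRelated} says which of our ingredients are taken from earlier work.

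We do not treat fields of positive characteristic. We also leave open whether formality is decidable in polynomial time for simplicial complexes with all faces listed, where our bound is quasi-polynomial.

\subsection{Organization of the paper}
In Section~\ref{SECModels}, we state the decision problems, recall the perturbation lemma and prove the upper bounds.

In Section~\ref{SECCircuits}, we associate an algebra and a simplicial set to a circuit of Lie brackets, and we determine when they are formal.

In Section~\ref{SECSimulation}, we encode computations by such circuits and prove the lower bounds.

In Section~\ref{SECRelated}, we compare our results and methods with the literature.

\subsection{Notation and conventions}
The ground field is $\QQ$. Our dg algebras are unital, associative and non-negatively graded, with a differential of degree $1$. Their free models are graded homologically, with a differential of degree $-1$. We write $T(V)$ and $\Lie(V)$ for the free associative and the free graded Lie algebra on $V$. The class \EXPSPACE{} consists of the languages decidable in space $2^{n^{O(1)}}$. Hardness refers to polynomial-time many-one reductions.

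\section{Formality and minimal models}
\label{SECModels}

\subsection{The decision problems}
A finite-dimensional dg algebra $A$ is given by a homogeneous basis, the degrees of its elements, and the structure constants of the differential and the product, written in binary. We denote the length of this description by $\ell$ and the top degree of $A$ by $N$. We call $A$ \textbf{simply connected} if $A^0=\QQ$ and $A^1=0$.

A finite simplicial set is given by the list of its nondegenerate simplices and their faces, each face being written as a degeneracy of a nondegenerate simplex. It is \textbf{$1$-reduced} if it has a single vertex and no nondegenerate edge.

\begin{definition}
The problem \Fbin{} asks whether a finite-dimensional simply connected commutative dg algebra, with degrees written in binary, is formal. The problem \Fun{} is the same, with degrees written in unary. The problem \Fset{} asks whether a finite $1$-reduced simplicial set is formal over $\QQ$.
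\end{definition}

In characteristic zero, a commutative dg algebra is formal as a commutative algebra if and only if it is formal as an associative one \cite{Saleh,CPRW}. Moreover, the polynomial forms on a simplicial set $X$ are quasi-isomorphic, as an associative dg algebra, to the normalized cochains $C^*(X;\QQ)$ \cite[Section~10]{FHT}. These cochains can be computed in polynomial time. For upper bounds, it is therefore enough to consider associative algebras. We have $N\le 2^\ell$ for \Fbin{} and $N\le \ell$ for the other two problems.

\subsection{Homological perturbation lemma}
Let $A$ be finite-dimensional and simply connected, and set $V_j=(A^{j+1})^*$ for $j\ge1$. The transposes of the differential and of the product, with the usual signs, give maps $Q\colon V\to V$ and $\delta\colon V\to V\otimes V$ of degree $-1$. We extend them to derivations and obtain the cobar construction $(T(V),Q+\delta)$.

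Let $W$ be the homology of $(V,Q)$. Choose chain maps $i\colon W\to V$, $p\colon V\to W$ and a map $h\colon V\to V$ of degree $1$ such that
\begin{equation}\label{EQSDR}
pi=1,\qquad ip-1=Qh+hQ,\qquad ph=0,\qquad hi=0,\qquad h^2=0\,.
\end{equation}
On words of length $n$, define
$$I=i^{\otimes n},\qquad P=p^{\otimes n},\qquad K=\sum_{a+b=n-1}1^{\otimes a}\otimes h\otimes (ip)^{\otimes b}\,.$$

\begin{theorem}[Perturbation lemma]\label{THMHPL}
The operator
\begin{equation}\label{EQHPL}
\partial=\sum_{j\ge0}P(\delta K)^j\delta I
\end{equation}
is a square-zero derivation of $T(W)$, and $\sum_{j\ge0}(K\delta)^jI$ is a quasi-isomorphism of dg algebras $(T(W),\partial)\to(T(V),Q+\delta)$.
\end{theorem}
\begin{proof}
See \cite{GLS,HK}. The sums are finite in each degree, because $\delta$ increases the word length and $V$ is positively graded.
\end{proof}

We call $(T(W),\partial)$ the \textbf{minimal model}, and write $\partial=\partial_2+\partial_3+\dots$, with $\partial_r(W)\subset W^{\otimes r}$. The components are dual to the operations of the minimal $A_\infty$ model of $A$. In particular, $\partial_2$ is dual to the product of $H(A)$. By the uniqueness of minimal models \cite{BL,Kadeishvili}, the algebra $A$ is formal if and only if the dg algebras $(T(W),\partial)$ and $(T(W),\partial_2)$ are isomorphic.

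\subsection{A linear equation}
The existence of such an isomorphism is a nonlinear condition. In characteristic zero, it can be replaced by a linear one. The criterion is known (see Section~\ref{SSECKaledin}), and we include its short proof.

\begin{lemma}\label{LEMLinear}
The algebra $A$ is formal if and only if there is a degree $0$ derivation $\xi$ of $T(W)$, with $\xi(W)\subset\bigoplus_{r\ge2}W^{\otimes r}$, such that
\begin{equation}\label{EQLinear}
\partial\xi-\xi\partial=\sum_{r\ge3}(r-2)\,\partial_r\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $E$ be the derivation that acts on $W_n$ as multiplication by $n+1$. It multiplies a word by the sum of its degree and its length. Thus
$$[E,\partial_r]=(r-2)\partial_r,\qquad [E,\xi_r]=(r-1)\xi_r\,,$$
where $\xi_r$ is the component of $\xi$ that maps $W$ to $W^{\otimes r}$. Equation~\eqref{EQLinear} therefore says that $E+\xi$ commutes with $\partial$.

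If $\phi\colon(T(W),\partial_2)\to(T(W),\partial)$ is an isomorphism, then $\phi E\phi^{-1}$ commutes with $\partial$. The linear part of $\phi$ preserves degrees, so it commutes with $E$. Hence $\phi E\phi^{-1}$ has the form $E+\xi$.

Conversely, suppose that $E+\xi$ commutes with $\partial$, and let $\xi_r$ be the lowest nonzero component of $\xi$. Conjugating by the automorphism $\exp(\xi_r/(r-1))$ removes $\xi_r$ and otherwise changes only higher components. Components with $r\ge N$ vanish for degree reasons, so finitely many such conjugations turn $E+\xi$ into $E$. They turn $\partial$ into a differential $\partial'$ with no linear part and with the same quadratic part. Since $[E,\partial']=0$, we get $\partial'=\partial_2$.
\end{proof}

\subsection{Upper bounds}
We need one result from complexity theory: the rank of an integer matrix with at most $n$ rows and columns, and with entries of at most $n$ bits, can be computed in work space $(\log n)^{O(1)}$ \cite{IMR,BCP,Borodin}.

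\begin{theorem}\label{THMUpper}
Formality of a finite-dimensional dg algebra with $H^0(A)=\QQ$ and $H^1(A)=0$, of size $\ell$ and top degree $N\ge2$, can be decided in space $(N+\ell)^{O(1)}$. It can also be decided in time $\ell^{O(N)}$.
\end{theorem}
\begin{proof}
Choose a complement $C$ of $dA^1$ in $A^2$. The subalgebra $\QQ\oplus C\oplus A^{\ge3}$ is simply connected and quasi-isomorphic to $A$, so we can replace $A$ by it. This step, and the choice of $i,p,h$ as in \eqref{EQSDR}, take polynomial time.

It is enough to impose \eqref{EQLinear} on $W$, which lies in degrees below $N$. Then only words of degree below $N$ occur in \eqref{EQHPL} and \eqref{EQLinear}. They have length below $N$, so there are at most $(\ell+1)^N$ of them.

An entry of $I$, $P$, $K$ or $\delta$ between two such words is a signed sum of at most $N$ products of at most $N$ entries of the small matrices $i,p,ip,h$ and $\delta|_V$. By \eqref{EQHPL}, a coefficient of $\partial$ is a sum, over sequences of $O(N)$ intermediate words, of products of $O(N)$ such entries. Let $c$ be a common denominator of the small matrices. All terms have a common denominator $c^{O(N^2)}$, and there are $\ell^{O(N^2)}$ terms. Hence all partial sums have $(N+\ell)^{O(1)}$ bits. Running through the sequences one at a time, we compute any coefficient of $\partial$ in space $(N+\ell)^{O(1)}$.

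Equation~\eqref{EQLinear} is a linear system for the coefficients of $\xi|_W$, with $\ell^{O(N)}$ equations and unknowns. Each entry of its augmented matrix is an integer combination of $O(N)$ coefficients of $\partial$, so it can be computed within the same space. After clearing denominators, we decide solvability by comparing two ranks. We use the rank algorithm quoted above and recompute an entry whenever it is requested. This takes space $(N+\ell)^{O(1)}$.

For the time bound, store all the matrices, evaluate \eqref{EQHPL} by matrix multiplication and solve the system by Gaussian elimination.
\end{proof}

\begin{remark}
A simplicial complex with $\ell$ faces has dimension at most $\log_2\ell$. Formality of a simply connected simplicial complex with all faces listed can thus be decided in time $\ell^{O(\log\ell)}$. Simplicial sets are much more economical, as Section~\ref{SSECSimplicial} will show.
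\end{remark}

\section{Bracket circuits}
\label{SECCircuits}
If $A$ is commutative, then $Q+\delta$ preserves $\Lie(V)\subset T(V)$. The dg Lie algebra $\mathcal L(A)=(\Lie(V),Q+\delta)$ is the Quillen model of $A$. We use the following facts about simply connected objects of finite type \cite[Sections~22 and~24]{FHT}.
\begin{itemize}
\item Two commutative dg algebras are quasi-isomorphic if and only if their Quillen models are.
\item A morphism of free, positively graded dg Lie algebras is a quasi-isomorphism if its linear part is.
\item A CW complex has a Lie model with one generator for each cell of positive dimension, whose differential represents the attaching map. Whitehead products correspond to brackets, up to signs depending only on the degrees.
\end{itemize}

Let $G$ be a finite set and let $R$ be a finite list of quadratic elements of $\Lie(G)$, where the elements of $G$ have degree $2$. Denote by $\g=\Lie(G)/(R)$ the Lie algebra they present. It is evenly graded, so no signs appear in its identities.

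\begin{definition}
A \textbf{circuit} $\Gamma$ over $(G,R)$ is a finite sequence of \textbf{gates}. Each gate is a pair $g=(g',g'')$, whose entries are elements of $G$ or earlier gates. The \textbf{value} and the \textbf{length} are defined by $\val(x)=x$ and $\len(x)=1$ for $x\in G$, and by
$$\val(g)=[\val(g'),\val(g'')]\in\Lie(G),\qquad \len(g)=\len(g')+\len(g'')\,.$$
The last gate $o$ is the \textbf{output}. We write $k=\len(o)$ and always assume $k\ge3$. The circuit is a \textbf{chain} if $g'\in G$ for every gate $g$.
\end{definition}

In a chain, the lengths grow at most linearly with the number of gates. In a general circuit they can grow exponentially.

\subsection{The algebra of a circuit}
Let $\mathcal L_\Gamma$ be the free dg Lie algebra with the following generators, where we write $b_x=x$ for $x\in G$:
$$\begin{array}{llll}
b_x, & x\in G, & \text{of degree } 2, & \partial b_x=0,\\
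c_r, & r\in R, & \text{of degree } 5, & \partial c_r=r,\\
b_g, & g\in\Gamma, & \text{of degree } 2\len(g), & \partial b_g=0,\\
e_g, & g\in\Gamma, & \text{of degree } 2\len(g)+1, & \partial e_g=[b_{g'},b_{g''}]-b_g,\\
e, & & \text{of degree } 2k+1, & \partial e=b_o.
\end{array}$$
The differential has only linear and quadratic terms. Transposing them, we obtain a simply connected commutative dg algebra $A_\Gamma$ with $\mathcal L(A_\Gamma)=\mathcal L_\Gamma$. Explicitly, $A_\Gamma$ has a basis consisting of $1$, of odd elements $\beta_x,\beta_g$ and of even elements $\gamma_r,\epsilon_g,\epsilon$, dual to the generators above. The differential of a $\beta$ and the product of two $\beta$'s are combinations of the $\gamma$'s and $\epsilon$'s. All other differentials, and all other products in positive degrees, are zero. With degrees in binary, $A_\Gamma$ can be written down in time polynomial in the size of $(G,R,\Gamma)$. For a chain, this is true with degrees in unary too.

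\begin{lemma}\label{LEMCircuit}
The total Betti number of $A_\Gamma$ is $|G|+|R|+2$. The algebra $A_\Gamma$ is formal if and only if $\val(o)$ vanishes in $\g$.
\end{lemma}
\begin{proof}
Let $\mathcal Y\subset\mathcal L_\Gamma$ be generated by the $b_x$ and the $c_r$. Let $\mathcal M$ and $\mathcal M_0$ be obtained from $\mathcal Y$ by freely adjoining a generator $e$ of degree $2k+1$, with $\partial e=\val(o)$ and $\partial e=0$, respectively.

There is a morphism $\mathcal L_\Gamma\to\mathcal M$ that fixes $\mathcal Y$ and $e$, and sends $b_g\mapsto\val(g)$ and $e_g\mapsto0$. Its linear part is surjective, and the kernel of the linear part is the acyclic complex spanned by the $b_g$ and $e_g$. So it is a quasi-isomorphism.

In $A_\Gamma$ we have $d\beta_g=\pm\epsilon_g$ for $g\ne o$, and $d\beta_o=\pm(\epsilon_o-\epsilon)$. The classes of $1,\beta_x,\gamma_r,\epsilon$ thus form a basis of cohomology. A product $\beta_x\beta_y$ is a combination of the $\gamma_r$ and of elements $\epsilon_g$ with $\len(g)=2$. The latter are exact, because $k\ge3$. Hence $\mathcal L(H(A_\Gamma))=\mathcal M_0$, and $A_\Gamma$ is formal if and only if $\mathcal M$ and $\mathcal M_0$ are quasi-isomorphic.

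Grade $\mathcal Y$ by the number of letters $c_r$. The differential lowers this number by one, and the boundaries with no letter $c_r$ form exactly the ideal $(R)\subset\Lie(G)$. So $\val(o)$ vanishes in $\g$ if and only if it is a boundary in $\mathcal Y$.

If $\val(o)=\partial y$, then $e\mapsto e+y$ defines an isomorphism $\mathcal M\to\mathcal M_0$. If $\val(o)$ is not a boundary, then
$$H_{2k}(\mathcal M)=H_{2k}(\mathcal Y)/\QQ[\val(o)]\qquad\text{and}\qquad H_{2k}(\mathcal M_0)=H_{2k}(\mathcal Y)$$
have different dimensions.
\end{proof}

\begin{remark}
The algebra $A_\Gamma$ is designed by reading \eqref{EQHPL} backwards. Take the homotopy $h(b_g)=e_g$, which is zero on the other generators. Each application of $\delta K$ then replaces a letter $b_g$ by $[b_{g'},b_{g''}]$, and $P$ discards every word in which a gate remains. The sum over trees thus unfolds the circuit and produces $\val(o)$.
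\end{remark}

\subsection{The simplicial set of a chain}
\label{SSECSimplicial}
To realize $A_\Gamma$ by a small simplicial set, we need small models of Whitehead products in high dimensions.

\begin{lemma}\label{LEMSimplicial}
Suppose that $\Gamma$ is a chain and that each element of $R$ has the form $[x,y]$ or $[x,y]-[x',y']$, with $x,y,x',y'\in G$. Then one can construct in polynomial time a finite $1$-reduced simplicial set $X_\Gamma$ with Lie model $\mathcal L_\Gamma$.
\end{lemma}
\begin{proof}
Let $S^n=\Delta^n/\partial\Delta^n$ and $D^n=\Delta^n/\Lambda^n_0$. The realization of $D^n$ is a disc with boundary $S^{n-1}$, we have $D^n/S^{n-1}=S^n$, and $D^n$ has three nondegenerate simplices. For $n\ge3$, set
$$Z_n=(D^3\times S^{n-1})\cup(S^2\times D^n)\subset D^3\times D^n\,.$$
This simplicial set is $1$-reduced, and its realization is a sphere of dimension $n+2$.

The nondegenerate simplices of a product that lie over a pair of nondegenerate simplices of dimensions $a$ and $b$ correspond to lattice paths from $(0,0)$ to $(a,b)$ with steps $(1,0)$, $(0,1)$, $(1,1)$. Here $a\le3$, so $Z_n$ has $O(n^3)$ nondegenerate simplices, and their faces are read off from the paths.

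There are two simplicial maps
$$\omega\colon Z_n\to S^3\vee S^n,\qquad \pi\colon Z_n\to S^{n+2}\,.$$
The first is the restriction of $D^3\times D^n\to S^3\times S^n$, and it is the Whitehead product by definition. The second collapses the complement of one top simplex, and it has degree $\pm1$.

The reduced cylinder $(Z_n\times\Delta^1)/(*\times\Delta^1)$ is $1$-reduced and has $O(n^4)$ nondegenerate simplices. Gluing its ends to a simplicial set along maps $f_0$ and $f_1$ amounts to attaching one cell along $f_0-f_1$.

Now start from a wedge with one sphere $S^3$ for each $x\in G$ and one sphere $S^{2\len(g)+1}$ for each gate $g$. For each relation, glue a cylinder on $Z_3$ along two Whitehead products, or along a Whitehead product and the constant map. For each gate $g=(x,g'')$, glue a cylinder on $Z_n$, where $n=2\len(g'')+1$. One end is mapped by $\omega$ to the spheres of $x$ and $g''$, and the other by $\pi$ to the sphere of $g$. Finally, glue $D^{2k+2}$ to the sphere of $o$.

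The Lie model of the resulting complex is $\mathcal L_\Gamma$, after changing the signs of some generators. All dimensions are linear in the number of gates, so the construction takes polynomial time.
\end{proof}

\subsection{Poincar\'e duality}
Let $A$ be a finite-dimensional simply connected commutative dg algebra of top degree $N$. Write $A^\vee$ for the dual $A$-module, shifted so that $(A^\vee)^j=(A^{2N+3-j})^*$. The square-zero extension
$$DA=A\oplus A^\vee$$
is a simply connected Poincar\'e duality algebra of dimension $2N+3$. Since this dimension is odd and at least $5$, the algebra $DA$ is a model of a closed simply connected smooth manifold \cite{Sullivan,Barge}. The next lemma is known, see \cite{MSZ}.

\begin{lemma}\label{LEMDuality}
The algebra $DA$ is formal if and only if $A$ is.
\end{lemma}
\begin{proof}
The algebra $A$ is a retract of $DA$, and retracts of formal algebras are formal \cite[Example~2.88]{FOT}.

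Conversely, let $A\leftarrow M\to H=H(A)$ be quasi-isomorphisms from a minimal Sullivan algebra. Both vanish on the acyclic ideal spanned by $M^{>N+1}$ and a complement of the cocycles in $M^{N+1}$. Dividing by this ideal, we may assume that $M$ is finite-dimensional, of top degree at most $N+1$. Using the same shift for all duals, we get quasi-isomorphisms
$$A\oplus A^\vee\leftarrow M\oplus A^\vee\to M\oplus M^\vee\leftarrow M\oplus H^\vee\to H\oplus H^\vee\,.$$
The last algebra has zero differential.
\end{proof}

\section{Simulation}
\label{SECSimulation}
By Lemma~\ref{LEMCircuit}, it remains to show that it is hard to decide whether a circuit vanishes in a quadratic Lie algebra. We first encode a computation by a word in a quadratic associative algebra, and then express this word by brackets.

\subsection{Turing machines as quadratic algebras}
Fix a deterministic Turing machine with one tape, infinite to the right, with alphabet $\Sigma$ and blank symbol $\square$. We assume that the head starts on the first cell and never falls off the left end, that it moves by one cell in each step, and that there are no moves from the accepting state.

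A \emph{cell content} is a symbol $\sigma\in\Sigma$ or a \emph{marked} symbol $(q,\sigma)$, where $q$ is a state. Each move of the machine replaces two adjacent cell contents, by a rule of one of the forms
\begin{equation}\label{EQMoves}
(q,\sigma)\,\tau\to\sigma'\,(q',\tau),\qquad \tau\,(q,\sigma)\to(q',\tau)\,\sigma'\,.
\end{equation}
A \emph{letter} is a symbol $a^i$, where $a$ is a cell content and $i\in\ZZ/3$ is an index. The indices will be needed in Lemma~\ref{LEMTwoCircuits}.

\begin{definition}
The algebra $B$ of the machine is generated by the letters, with the relations
\begin{align}
a^i\,b^j&=0 &&\text{if } j\ne i+1,\label{EQR1}\\
a^i\,b^{i+1}&=c^i\,d^{i+1} &&\text{if } ab\to cd \text{ is one of the rules \eqref{EQMoves}},\label{EQR2}\\
a^i\,b^j&=0 &&\text{if $a$ or $b$ is marked by the accepting state}.\label{EQR3}
\end{align}
A \textbf{configuration} of length $k$ is a word $a_1^1a_2^2\cdots a_k^k$ in which exactly one cell content is marked. Here the upper indices are read modulo $3$.
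\end{definition}

\begin{lemma}\label{LEMMachine}
Let $w$ be the initial configuration of length $k\ge2$ for some input, and suppose that the computation stays within $k$ cells. Then $w=0$ in $B$ if and only if the machine accepts.
\end{lemma}
\begin{proof}
If the machine accepts, then \eqref{EQR2} identifies $w$ with an accepting configuration, which is zero by \eqref{EQR3}.

For the converse, note that a configuration of length $k$ has at most one successor of length $k$. Define a linear functional $\chi$ on the span of the words of length $k$ as follows. Set $\chi(u)=1$ if $u$ is a configuration such that neither $u$ nor any of its iterated successors is accepting, and set $\chi(u)=0$ for all other words.

Then $\chi$ vanishes on every word containing the left hand side of \eqref{EQR1} or \eqref{EQR3}. Consider two words that differ by an application of \eqref{EQR2}. Either neither is a configuration, or one is a non-accepting configuration and the other is its successor. In both cases $\chi$ takes the same value on them. So $\chi$ descends to $B$. If the machine does not accept, then $\chi(w)=1$.
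\end{proof}

\subsection{From words to brackets}
Let $B=T(U)/(\mathcal R)$ be any quadratic algebra, with a chosen basis of $U$ and a finite list $\mathcal R\subset U\otimes U$ of relations. Denote its positive part by $B_+$. We define a Lie algebra $\g_B$ with three generators $\lambda_u,\rho_u,\mu_u$ for each basis element $u$, and with the quadratic relations
\begin{equation}\label{EQLieRelations}
[\lambda_u,\rho_v]=0,\qquad [\lambda_u,\mu_v]=[\rho_v,\mu_u],\qquad \sum_{u,v}r_{uv}[\lambda_u,\mu_v]=0\,.
\end{equation}
The last relation is imposed for each $\sum r_{uv}\,u\otimes v$ in $\mathcal R$. For the algebra of a machine, all these relations have the form required in Lemma~\ref{LEMSimplicial}.

\begin{lemma}\label{LEMLie}
The formula
$$\mu(u_1\cdots u_k)=[\lambda_{u_1},[\lambda_{u_2},\dots[\lambda_{u_{k-1}},\mu_{u_k}]\dots]]$$
defines an injective linear map $\mu\colon B_+\to\g_B$. If $\alpha$ is a Lie polynomial in the $\lambda_u$, and $\bar\alpha\in B$ is obtained by substituting $u$ for $\lambda_u$ and commutators for brackets, then
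\begin{equation}\label{EQAction}
[\alpha,\mu(b)]=\mu(\bar\alpha b)\qquad\text{for all } b\in B_+\,.
\end{equation}
\end{lemma}
\begin{proof}
First regard $\mu$ as a map on $T(U)_+$. By definition, $\mu(ub)=[\lambda_u,\mu(b)]$. By the first relation, $\ad\rho_v$ commutes with every $\ad\lambda_u$. Together with the second relation, this gives $\mu(bv)=[\rho_v,\mu(b)]$. The kernel of $\mu$ is thus a two-sided ideal, and it contains $\mathcal R$ by the third relation. So $\mu$ descends to $B_+$. Equation~\eqref{EQAction} holds for $\alpha=\lambda_u$, and it follows in general because $\ad$ preserves brackets.

For injectivity, consider the semidirect product $\mathfrak{gl}(B_+)\ltimes B_+$, with $B_+$ abelian. Send $\lambda_u$ and $\rho_u$ to the left and right multiplication by $u$, and send $\mu_u$ to $u\in B_+$. This respects \eqref{EQLieRelations}, and the resulting homomorphism sends $\mu(b)$ to $b$.
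\end{proof}

The formula for $\mu(w)$ is a chain with $k-1$ gates. For an initial configuration, which is mostly blank, we can do exponentially better.

\begin{lemma}\label{LEMTwoCircuits}
Let $B$ be the algebra of a machine. Let $w$ be the initial configuration of length $k=n+2^m+1$ for an input of length $n\ge1$. Then $\mu(w)$ is the value in $\g_B$ of a circuit with $3m+n+1$ gates, which can be constructed in time polynomial in $n$ and $m$.
\end{lemma}
\begin{proof}
For $i\in\ZZ/3$ and $j\ge0$, let $p_{i,j}=\square^i\,\square^{i+1}\cdots\square^{i+2^j-1}$ be the blank word of length $2^j$ starting with the index $i$. Then
$$p_{i,j}\;p_{i+2^j,j}=p_{i,j+1},\qquad p_{i+2^j,j}\;p_{i,j}=0\,.$$
The second product vanishes by \eqref{EQR1}, since $2^{j+1}$ is not divisible by $3$. Hence $p_{i,j+1}$ is the commutator of $p_{i,j}$ and $p_{i+2^j,j}$. Define
$$\alpha_{i,0}=\lambda_{\square^i},\qquad \alpha_{i,j+1}=[\alpha_{i,j},\alpha_{i+2^j,j}]\quad\text{for } 0\le j<m\,.$$
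This takes $3m$ gates, and $\bar\alpha_{i,j}=p_{i,j}$ by induction. The configuration is $w=w_1\cdots w_n\,p_{n+1,m}\,w_k$, so \eqref{EQAction} gives
$$\mu(w)=[\lambda_{w_1},\dots[\lambda_{w_n},[\alpha_{n+1,m},\mu_{w_k}]]\dots]\,.$$
This takes $n+1$ more gates.
\end{proof}

\subsection{Completeness}
\begin{theorem}\label{THMMain}
The problem \Fbin{} is \EXPSPACE-complete. The problems \Fun{} and \Fset{} are \PSPACE-complete.

All three problems remain hard for inputs whose total Betti number is bounded by an absolute constant. The first two remain hard if, in addition, the input is a Poincar\'e duality algebra that is a model of a closed simply connected smooth manifold.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{THMUpper}.

Fix a \PSPACE-complete language and a machine that decides it in polynomial space. Let $B$ be the algebra of the machine, and let $(G,R)$ be the presentation \eqref{EQLieRelations} of $\g_B$. These data do not depend on the input. Given an input, choose $k\ge3$ of polynomial size that bounds its length and the space used. Let $w$ be the initial configuration of length $k$, and let $\Gamma$ be the chain that computes $\mu(w)$. By Lemmas~\ref{LEMMachine}, \ref{LEMLie} and~\ref{LEMCircuit},
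\begin{equation}\label{EQChain}
\text{the machine accepts}\iff w=0\iff\mu(w)=0\iff A_\Gamma\text{ is formal}\,.
\end{equation}
The algebra $A_\Gamma$ is an instance of \Fun{} of polynomial size. By Lemma~\ref{LEMSimplicial}, it is a model of an instance $X_\Gamma$ of \Fset{} that can be constructed in polynomial time.

Next, fix an \EXPSPACE-complete language and a machine that decides it in exponential space. For an input of length $n$, choose $m$ polynomial in $n$ such that the machine uses at most $2^m$ cells. Let $\Gamma$ be the circuit of Lemma~\ref{LEMTwoCircuits}. The equivalences \eqref{EQChain} hold again, and $A_\Gamma$ is an instance of \Fbin{} that can be constructed in polynomial time.

In both cases the total Betti number is the constant $|G|+|R|+2$. For the last claim, replace $A_\Gamma$ by $DA_\Gamma$. This doubles the total Betti number, and by Lemma~\ref{LEMDuality} it does not affect formality.
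\end{proof}

\begin{remark}
The reduction for simplicial sets also works integrally. Let $Y\subset X_\Gamma$ be the fixed $6$-dimensional complex built from $G$ and $R$. Up to homotopy, $X_\Gamma$ is obtained from $Y$ by attaching one cell along the iterated Whitehead product corresponding to $\mu(w)$. If the machine accepts, we derived $\mu(w)=0$ using only biadditivity, antisymmetry and the Jacobi identity. These hold for Whitehead products of odd-dimensional classes, so $X_\Gamma\simeq Y\vee S^{2k+2}$. If the machine does not accept, the two spaces are not even rationally equivalent. Thus homotopy equivalence of finite $1$-reduced simplicial sets is \PSPACE-hard.
\end{remark}

The space hierarchy theorem now gives lower bounds that need no hypothesis.

\begin{theorem}\label{THMUnconditional}
There is a constant $c>0$ with the following properties.
\begin{enumerate}
\item Every algorithm for \Fbin{} uses more than $2^{\ell^c}$ space on infinitely many inputs, where $\ell$ is the size of the input.
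\item There are infinitely many formal instances $A$ of \Fbin{} such that every zigzag of quasi-isomorphisms of finite-dimensional dg algebras between $A$ and $H(A)$ has total size more than $2^{\ell^c}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a language that is decidable in space $2^n$, but not in space $2^{n/2}$. By Theorem~\ref{THMMain}, it reduces to instances of \Fbin{} of size $\ell\le n^a$, for some constant $a$ and all large $n$. Set $c=1/(2a)$. If the first claim failed, the language would be decidable in space $2^{O(\sqrt n)}$, a contradiction.

A zigzag can be verified in time polynomial in its size. If the second claim failed, we could decide formality, with finitely many exceptions, by trying all zigzags of size at most $2^{\ell^c}$. This takes space $2^{O(\ell^c)}$ and gives the same contradiction.
\end{proof}

\subsection{Bounded degree}
For fixed $N$, Theorem~\ref{THMUpper} gives a polynomial-time algorithm, with an exponent linear in $N$. To show that this is optimal, we use the result of Chen, Huang, Kanj and Xia \cite{CHKX}: under the exponential time hypothesis, there is no computable function $f$ such that the existence of a $k$-clique in a graph with $n$ vertices can be decided in time $f(k)\,n^{o(k)}$.

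\begin{theorem}\label{THMETH}
Under the exponential time hypothesis, there is no computable function $f$ such that \Fun{} can be decided in time $f(N)\,\ell^{o(N)}$.
\end{theorem}
\begin{proof}
Given a graph with $n$ vertices and $3\le k\le n$, let $B$ be generated by the vertices, with relations $uv=vu$ for all $u,v$, and $uv=0$ whenever $u=v$ or $u$ and $v$ are not adjacent. The cliques form a basis of $B$. If $z$ is the sum of all vertices, then $z^k$ is $k!$ times the sum of the $k$-cliques.

Choose a basis of the space of generators by replacing one vertex by $z$. Let $\Gamma$ be the chain that computes $\mu(z^k)\in\g_B$. By Lemmas~\ref{LEMLie} and~\ref{LEMCircuit}, the algebra $A_\Gamma$ is formal if and only if the graph has no $k$-clique. It has size $n^{O(1)}$ and top degree $N=2k+2$.
\end{proof}

\section{Related works}
\label{SECRelated}
The results claimed as new are the complexity bounds, Theorems~\ref{THMUpper}--\ref{THMETH}. Several of the ingredients are classical, and we list their sources here.

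\subsection{Sullivan, Halperin \& Stasheff, Kaledin}
\label{SSECKaledin}
Sullivan \cite[Section~12]{Sullivan} characterizes formality by the lifting of grading automorphisms, and Halperin and Stasheff \cite{HS} give a sequence of obstructions. Lemma~\ref{LEMLinear} is the infinitesimal form of Sullivan's criterion. The right hand side of \eqref{EQLinear} represents the class introduced by Kaledin \cite{Kaledin} and studied further by Lunts \cite{Lunts} and Emprin \cite{Emprin}. What matters for us is that all obstructions are contained in one linear system, whose entries can be computed separately from \eqref{EQHPL}.

\subsection{Anick, L\"ofwall \& Roos}
The idea of encoding an associative algebra in a quadratic Lie algebra, and hence in a finite complex, goes back to Anick \cite{AnickSerre} and to L\"ofwall and Roos \cite{LR}. Lemma~\ref{LEMLie} is a variant of their constructions. Anick \cite{Anick} used complexes of this kind to prove that computing rational homotopy groups is $\#\mathsf P$-hard, and this is the closest earlier work. Matou\v sek \cite{Matousek} proved $\mathsf W[1]$-hardness of computing homotopy groups, with the degree as the parameter, while \v Cadek et al.\ \cite{CKMVW} compute them in polynomial time in each fixed degree.

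In these hardness results, the degree of the homotopy group is a separate part of the input. For formality there is no such parameter, and the whole computation has to be stored in the algebra or in the space. This is the purpose of Section~\ref{SECCircuits}.

\subsection{Lechuga \& Murillo, Amann}
Lechuga and Murillo \cite{LM} show that deciding ellipticity is $\mathsf{NP}$-hard. Garv\'in and Lechuga \cite{GL} and Amann \cite{Amann} obtain $\mathsf{NP}$-hardness for Betti numbers, cup length and rational category. Their input is a free Sullivan algebra, for which the cohomology is already hard to compute. For our inputs the cohomology ring can be computed in polynomial time, and in Theorem~\ref{THMMain} it has bounded dimension.

\subsection{Post, Lohrey}
Simulating a machine by relations between words is due to Post \cite{Post}, and Lemma~\ref{LEMMachine} is a length-preserving version of his argument. Word problems for words compressed by circuits, including \EXPSPACE-complete ones, were studied by Lohrey \cite{Lohrey}. His circuits use concatenation, whereas only brackets are available in a Lie model. The indices modulo $3$ in Lemma~\ref{LEMTwoCircuits} are there to turn a commutator into a concatenation.

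\subsection{Milivojevi\'c, Stelzig \& Zoller}
The square-zero extension $DA$ is the Poincar\'e dualization of \cite{MSZ}, where its behaviour with respect to formality and Massey products is studied. We use it only to pass to closed manifolds.

\end{document}
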